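\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\EEc}[2]{\mathbb{E}\left[#1\,\middle|\,#2\right]}
\DeclareMathOperator{\Var}{Var}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title[A Sharp One-Sigma Bound]{A Sharp One-Sigma Bound for Infinitely Divisible Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an infinitely divisible random variable with variance
$\sigma^2\in(0,\infty)$. We show that
\[
    \PP{|X-\EE{X}|<\sigma}\ge\frac1e ,
\]
with equality exactly for affine images of the Poisson law with mean one. The
constant remains optimal if the event is replaced by $|X-\EE{X}|\le\sigma$.
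This determines both constants in an open problem of Zhang, Hu and Sun. The
proof uses the zero-bias transform and a variance inequality to show that a
counterexample would be nearly Poisson, and excludes such laws by sorting
their jumps and conditioning on the largest ones. As a consequence, the
worst-case probability that a sample mean lies within one standard error of
its expectation tends to $1/e$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real, infinitely divisible random variable with variance
$\sigma^2\in(0,\infty)$. We are interested in the two constants
\[
    P_{<}:=\inf_X\PP{|X-\EE{X}|<\sigma},\qquad
    P_{\le}:=\inf_X\PP{|X-\EE{X}|\le\sigma},
\]
with both infima taken over all such $X$. At one standard deviation
Chebyshev's inequality says nothing, and without infinite divisibility both
infima would be zero. A Poisson variable $N$ with mean one has
\[
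    \PP{|N-1|<1}=\PP{N=1}=\frac1e ,
\]
so $P_<\le1/e$. Its atoms at $0$ and $2$ lie on the boundary of the closed
interval, but a small perturbation pushes both of them out. For
$0<\eps<1$, take independent Poisson variables $N'$ and $N''$ with means
$1-\eps$ and $2\eps$. Then $X=2N'+N''$ has mean $2$ and variance
$\sigma^2=4-2\eps$, so that
\begin{equation}\label{eq:example}
    \PP{|X-2|\le\sigma}=\PP{X\in\{1,2,3\}}
    =e^{-1-\eps}\left(1+3\eps+\tfrac43\eps^3\right)
    \xrightarrow{\eps\downarrow0}\frac1e .
\end{equation}
We prove that no infinitely divisible law does worse: $P_<=P_\le=1/e$.

The determination of these two constants was posed as an open problem by
Zhang, Hu and Sun \cite{ZHS}. They proved by compactness that $P_<$ is
positive and attained, without a numerical lower bound. They also solved the
problem within the geometric and Poisson families and their symmetrizations,
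which gave
\[
    0<P_<\le\frac1e,\qquad
    P_<\le P_\le\le\frac1e\sum_{k=0}^\infty\frac{1}{4^k(k!)^2}\approx0.46576 .
\]
Earlier, Sun, Hu and Sun \cite{SHS} had shown that many classical continuous
infinitely divisible laws put at least as much mass within one standard
deviation as the normal law does. Our theorem needs no assumption on the
shape, sign or size of the jumps.

The proof has a global and a local part. In the global part we use that the
zero-bias transform of an infinitely divisible variable is obtained by adding
an \emph{independent} variable, which encodes the jumps. Together with a
variance inequality, this forces the jumps of a standardized counterexample
to resemble those of $\pm(N-1)$. In the local part we sort the jumps and
split off the largest ones, stopping when their total rate is exactly one.
The number of these jumps is Poisson with mean one, which is where the
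constant $1/e$ comes from. The cut-off bounds the selected jumps from below
and the remaining jumps from above, and the argument needs both bounds.

\subsection{Related Work}
The analogous question for sums of weighted random signs is Tomaszewski's
conjecture, proved by Keller and Klein \cite{KK}: such a sum lies within one
standard deviation of zero, endpoints included, with probability at least
$1/2$. Our theorem applies in particular to weighted sums of independent
Poisson variables with arbitrary means and real weights. The constant $1/e$
also appears in Feige's conjecture \cite{Feige}, recently proved by Fu et
al.~\cite{Fu} and by Nie and Wei \cite{NW}; see also Ling \cite{Ling}. That is
a one-sided statement about nonnegative summands with bounded means, and we
do not use it.

The zero-bias transform is due to Goldstein and Reinert \cite{GR}. Its
additive form for infinitely divisible laws, Lemma~\ref{Lemma:zero_bias}
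below, is known; see Arras and Houdr\'e \cite{AH} and, for further discussion,
Goldstein and Kemp \cite{GK}. Our variance inequality rests on the
orthogonal decomposition of Hoeffding \cite{Hoeffding} and Efron and Stein
\cite{ES}, and is close to the inequalities of Houdr\'e and P\'erez-Abreu
\cite{HP}. Sorting summands so that those not yet exposed are bounded by
those already seen is a device used by Ben-Tal, Nemirovski and Roos
\cite{BNR} for random signs and by Strack and Westermann \cite{SW} for
nonnegative variables. The local part also uses the two-summand inequality
of Hoeffding and Shrikhande \cite{HS}.

\subsection{Remark on Confidence intervals}
The bound carries over to sums of many small independent terms. For each $n$
let $S_n$ be a finite sum of independent centered variables with
$\Var S_n=1$, and suppose that the largest variance of a summand tends to
zero as $n\to\infty$. Then
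\begin{equation}\label{eq:sums}
    \liminf_{n\to\infty}\PP{|S_n|<1}\ge\frac1e .
\end{equation}
Indeed, by tightness we may pass to a subsequence which realizes the lower
limit and converges in law to some $X$. By Khintchine's theorem on
infinitesimal arrays \cite{GnKo}, $X$ is infinitely divisible. It has mean
zero by uniform integrability and variance at most one by Fatou's lemma. So
$\PP{|X|<1}\ge1/e$, by Theorem~\ref{theorem_main} below or because $X=0$.
Since $(-1,1)$ is open, \eqref{eq:sums} follows.

In particular, let $\bar\xi_n$ be the mean of $n$ i.i.d.~observations with
known variance $\sigma^2>0$, and let $c_n$ be the infimum, over all
distributions, of the coverage probability of the interval
$\bar\xi_n\pm\sigma/\sqrt n$. For $n\ge2$, Bernoulli observations with
parameter $1/n$ give $c_n\le(1-1/n)^{n-1}$. Hence
\[
    \lim_{n\to\infty}c_n=\frac1e\approx36.8\%,
\]
whether the interval is taken open or closed. For comparison, the normal
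approximation suggests $68.3\%$ and Chebyshev's inequality guarantees $0\%$.

\section{Main Result and Proof Strategy}

\begin{theorem}\label{theorem_main}
Let $X$ be infinitely divisible with variance $\sigma^2\in(0,\infty)$. Then
\[
    \PP{|X-\EE{X}|<\sigma}\ge\frac1e .
\]
Equality holds if and only if $(X-\EE{X})/\sigma$ has the law of $N-1$ or of
$1-N$, where $N$ is Poisson with mean one. Moreover $P_<=P_\le=1/e$, and the
infimum $P_\le$ is not attained.
\end{theorem}

\subsection*{A description in terms of jumps}

By Kolmogorov's formula \cite{GnKo}, the centered infinitely divisible laws
with variance $w$ correspond one-to-one to the measures $K$ on $\R$ of total
mass $w$, through
\[
    \EE{e^{itX}}=\exp\int\frac{e^{itv}-1-itv}{v^2}\,K(\diff v).
\]
The integrand is $-t^2/2$ at $v=0$. We call $K$ the Kolmogorov measure of
$X$. Its atom at zero is the Gaussian variance, and
$\nu(\diff v):=v^{-2}K(\diff v)$, $v\ne0$, is the rate of jumps of size $v$.

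For $w>0$, let $V$ have law $K/w$ and let $U$ be uniform on $(0,1)$, with
$X,U,V$ independent. Put
\[
    Y:=UV,\qquad X^*:=X+Y .
\]
Apart from a possible atom at zero, $Y$ has a density which on each of the
two half-lines is nonincreasing in the distance from zero. We refer to this
as the \emph{unimodality} of $Y$. We write $\EE{\xi;A}$ for the expectation
of $\xi$ times the indicator of $A$.

\begin{lemma}[Zero-bias identity]\label{Lemma:zero_bias}
The variable $X^*$ has the density $\varrho(x)=\EE{-X;X\le x}/w$, and for
every Lipschitz function $f$,
\[
    \EE{Xf(X)}=w\,\EE{f'(X^*)}.
\]
\end{lemma}

From now on $X$ is infinitely divisible with mean zero and variance one, and
\[
    a:=\PP{X\le-1},\qquad p:=\PP{|X|<1},\qquad b:=\PP{X\ge1}.
\]
Replacing $X$ by $-X$ if necessary, we assume throughout that $a\ge b$.

\subsection*{Locating a counterexample}

Let $g(x):=\max\{-1,\min\{x,1\}\}$. An upward jump cannot change $g(X)$ when
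$X\ge1$, and a downward jump cannot change it when $X\le-1$. This gives the
following inequality.

\begin{lemma}[Variance bound]\label{Lemma:variance}
We have
\[
    \Var g(X)\le\left(1-\frac b2\right)\EE{Xg(X)} .
\]
\end{lemma}

If $p\le1/e$, the two lemmas force $b<0.277$ and $a>0.355$. These are close
to the values $b=1-2/e\approx0.264$ and $a=1/e\approx0.368$ of $N-1$. For
$X=N-1$ the variable $Y$ is uniform on $(0,1)$, and the independence of $X$
and $Y$ lets us show that this remains approximately true.

\begin{proposition}[Global step]\label{Prop:global}
If $p\le1/e$, then
\begin{equation}\label{eq:near}
    \PP{y<Y<1}\ge1-y-\frac1{10}\qquad\text{for all }y\in[0,1].
\end{equation}
\end{proposition}

\subsection*{Sorting the jumps}

Define the cut-off
\[
    u:=\inf\{y\ge0:\nu((y,\infty))\le1\}.
\]
As $K$ has mass one, $u\le1$. We have $\nu((u,\infty))\le1$, and
$\nu([u,\infty))\ge1$ if $u>0$. Let $\nu_1$ be the restriction of $\nu$ to
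$(u,\infty)$, completed to a probability measure by an atom at $u$. (If $u=0$,
this only adds jumps of size zero.) Then $K(\diff v)-v^2\nu_1(\diff v)$ is a
nonnegative measure on $(-\infty,u]$. Let $Z$ be centered and infinitely
divisible with this Kolmogorov measure, let $J,J_1,J_2,\ldots$ have law
$\nu_1$, and let $N$ be Poisson with mean one, all independent. Comparing
characteristic functions gives
\begin{equation}\label{eq:split}
    X\overset{d}{=}Z+\sum_{i=1}^NJ_i-m,\qquad
    m:=\EE{J},\qquad \Var Z+\EE{J^2}=1 .
\end{equation}
With $p_k:=\PP{|Z+J_1+\cdots+J_k-m|<1}$, conditioning on $N$ yields
\begin{equation}\label{eq:three_terms}
    e\,p\ge p_0+p_1+\tfrac12p_2\ge m^2+p_0+\tfrac12p_2 .
\end{equation}
The second step is Chebyshev's inequality, since $Z+J_1-m$ has mean zero and
variance $1-m^2$. What this step loses is recovered from the outcomes with no
selected jump and with two.

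\begin{proposition}[Local step]\label{Prop:local}
If \eqref{eq:near} holds, then $p_0+\frac12p_2\ge2(1-m)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Normalize $X$ as above and suppose that $p\le1/e$. By
Propositions~\ref{Prop:global} and~\ref{Prop:local} and
\eqref{eq:three_terms},
\[
    1\ge e\,p\ge m^2+2(1-m)=1+(1-m)^2 .
\]
Hence $m=1$. Now \eqref{eq:split} gives $\Var Z+\Var J=0$, so $X$ has the law
of $N-1$ and $p=1/e$. This proves the inequality and identifies the cases of
equality. With \eqref{eq:example} we obtain $1/e\le P_<\le P_\le\le1/e$. A law
attaining $P_\le$ would have to be one of the equality cases, but
$\PP{|N-1|\le1}=5/(2e)$.
\end{proof}

Section~\ref{sec:proofs} proves the two lemmas, then
Proposition~\ref{Prop:global}, and finally Proposition~\ref{Prop:local}. All
decimal constants in the proofs are exact, and the only numerical fact about
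$e$ that they use is $1/e<0.3679$.

\section{Proofs of the Remaining Results}\label{sec:proofs}

\subsection{Zero bias and variance}

\begin{proof}[Proof of Lemma~\ref{Lemma:zero_bias}]
As $\EE{X}=0$, we have $w\varrho(x)=\EE{-X;X\le x}=\EE{X;X>x}$. Using the
first expression for $x<0$ and the second for $x\ge0$, we see that
$\varrho\ge0$ and, by Fubini's theorem,
\[
    w\int f'(x)\varrho(x)\diff x=\EE{X(f(X)-f(0))}=\EE{Xf(X)}
\]
for Lipschitz $f$. The choice $f(x)=x$ shows that $\varrho$ is a probability
density. The choice $f(x)=e^{itx}$ shows that its characteristic function at
$t\ne0$ is $-\phi'(t)/(wt)$, where $\phi(t):=\EE{e^{itX}}$. Differentiating
Kolmogorov's formula gives
\[
    -\frac{\phi'(t)}{wt}=\phi(t)\int\frac{e^{itv}-1}{itv}\,\frac{K(\diff v)}{w}
    =\phi(t)\,\EE{e^{itY}},
\]
which is the characteristic function of $X^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:variance}]
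Fix $c\in(0,1)$ and let $f(x):=\max\{-c,\min\{x,c\}\}$. Write
$X=\xi_1+\cdots+\xi_n$ with i.i.d.~summands of mean zero and variance $1/n$,
and put $S:=X-\xi_1$. Let $W_k$ be the variance of the part of order $k$ in
the Hoeffding decomposition of $f(X)$ with respect to $\xi_1,\ldots,\xi_n$.
Then \cite{ES}
\begin{gather*}
    \Var f(X)=\sum_{k\ge1}W_k,\qquad W_1=n\Var\EEc{f(X)}{\xi_1},\\
    \sum_{k\ge1}kW_k=n\,\EE{\Var(f(X)\mid\xi_2,\ldots,\xi_n)} .
\end{gather*}
Set $d(x,v):=(f(x+v)-f(x))/v\in[0,1]$, with $d(x,0):=0$, and
$d_n(v):=\EE{d(S,v)}$. Since $f(X)=f(S)+\xi_1d(S,\xi_1)$, we have
\[
    W_1\le n\,\EE{\xi_1^2d_n(\xi_1)^2},\qquad
    \sum_{k\ge1}kW_k\le n\,\EE{\xi_1^2d(S,\xi_1)^2}\le n\,\EE{\xi_1^2d_n(\xi_1)},
\]
as well as $\EE{Xf(X)}=n\,\EE{\xi_1f(X)}=n\,\EE{\xi_1^2d_n(\xi_1)}$. Therefore
\[
    2\Var f(X)\le W_1+\sum_{k\ge1}kW_k
    \le\Big(1+\sup_vd_n(v)\Big)\EE{Xf(X)} .
\]
For $v>0$ we have $d_n(v)\le\PP{S\le c}$, and for $v<0$ we have
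$d_n(v)\le\PP{S\ge-c}$. As $S$ converges in law to $X$,
\[
    \limsup_{n\to\infty}\,\sup_vd_n(v)
    \le\max\{\PP{X\le c},\PP{X\ge-c}\}\le1-b .
\]
Let $n\to\infty$ and then $c\uparrow1$.
\end{proof}

\subsection{The two tails}

In this subsection and the next we assume $p\le1/e$. Let
$A_+:=\{0<X<1\}$ and $A_-:=\{-1<X\le0\}$. The law of $X$ enters through
\[
    p_\pm:=\PP{A_\pm},\quad \mu_\pm:=\EE{|X|;A_\pm},\quad
    M_\pm:=\EE{X^2;A_\pm},\quad s:=\EE{(-1-X)_+},
\]
and $M:=M_++M_-$. The quantities involving $Y$ are
\begin{gather*}
    \kappa:=\PP{-1<Y\le0},\qquad T:=\PP{X\le-1,\ Y>0,\ X^*\le-1},\\
    \omega(x):=\PP{|x+Y|\ge1},\qquad \omega_\pm:=\EE{\omega(X);A_\pm},
\end{gather*}
and
\[
    \Delta:=\omega_++\omega_-+T+(a-b)\kappa .
\]
For $X=N-1$, all of $\mu_\pm$, $M$, $s$, $\kappa$, $\omega(0)$ and $\Delta$
vanish.

\begin{lemma}\label{Lemma:tails}
We have $b<0.277$, $a>0.355$, $p>0.345$ and
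\begin{equation}\label{eq:budget}
    \tfrac74(\Delta+M)+2s+\mu_--\mu_+\le0.0128 .
\end{equation}
Moreover, $0.136\,\kappa+2s\le0.066$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lemma:zero_bias}, $D:=\EE{Xg(X)}$ equals $\PP{|X^*|<1}$. Split
this event according to whether $X\le-1$, $|X|<1$ or $X\ge1$. This gives
\begin{equation}\label{eq:D_upper}
    D\le\big(a\,\PP{Y>0}-T\big)+\big(p-\omega_+-\omega_-\big)+b\,\PP{Y\le0}
    \le1-b-\Delta .
\end{equation}
Since $X$ is centered, $D=\EE{X(g(X)-1)}=2a+2s+M+\mu_--\mu_+$. Inserting this
and $a=1-p-b$ into \eqref{eq:D_upper}, we get
\begin{equation}\label{eq:b_lower}
    b\ge1-2p+\Delta+M+2s+\mu_--\mu_+ .
\end{equation}

For a bound in the other direction let $z:=\EE{(|X|-1)_+}$. Then
\[
    D=\EE{g(X)^2}+z=1-p+M+z,\qquad |\EE{g(X)}|=|\EE{g(X)-X}|\le z .
\]
Lemma~\ref{Lemma:variance} therefore gives $D-z-z^2\le(1-b/2)D$. As
$D\ge0.632+z$, it follows that
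\[
    b\le\frac{2z(1+z)}{0.632+z}\le3z+0.004 ,
\]
where the second inequality holds because
\[
    (3z+0.004)(0.632+z)-2z(1+z)=(z-0.05)^2+0.000028 .
\]
By \eqref{eq:D_upper} we have $z\le p-b-M-\Delta$, and so
\begin{equation}\label{eq:b_upper}
    b\le\tfrac34(p-M-\Delta)+0.001 .
\end{equation}
With $p<0.3679$ this gives $b<0.277$ and $a>0.355$. Combining
\eqref{eq:b_lower} and \eqref{eq:b_upper},
\[
    \tfrac74(\Delta+M)+2s+\mu_--\mu_+\le\tfrac{11}4p-0.999 ,
\]
which implies \eqref{eq:budget}. Finally, $x-\frac74x^2\le\frac17$ gives
$\mu_+-\frac74M\le p/7$. Hence
\[
    0\le\tfrac74\Delta+2s\le\tfrac{81}{28}p-0.999\le0.066 .
\]
This shows $p>0.345$. It also gives the last claim, because
$\frac74(a-b)>0.136$.
\end{proof}

The only negative term in \eqref{eq:budget} is $-\mu_+$. We control it using
the independence of $X$ and $Y$.

\subsection{Comparison with the uniform law}

Put
\[
    \gamma:=\frac{T+s+M_-}{a}.
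\]

\begin{lemma}\label{Lemma:Y}
We have $\kappa\le0.15$ and $s\ge0.159\,\kappa$. For $y\in[0,1]$,
\begin{equation}\label{eq:Y_positive}
    \PP{0<Y\le y}\le y+\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta:=(-1-X)_+$. Apply Lemma~\ref{Lemma:zero_bias} to the function
which equals $-1-1/x$ for $x\le-1$ and zero otherwise. This gives
\[
    s=\EE{(X^*)^{-2};X^*\le-1}
    \ge\EE{(1+\zeta+|Y|)^{-2};X\le-1,\ -1<Y\le0}.
\]
By unimodality, conditionally on $-1<Y\le0$ the variable $|Y|$ is
stochastically smaller than a uniform variable on $(0,1)$. Since
\[
    \int_0^1\frac{\diff r}{(1+\zeta+r)^2}=\frac1{(1+\zeta)(2+\zeta)}
    \ge\frac12-\frac34\zeta ,
\]
we obtain $s\ge\kappa(a/2-3s/4)$, that is,
\[
    s\ge\frac{2a\kappa}{4+3\kappa}\ge\frac{0.71\,\kappa}{4+3\kappa}.
\]
If $\kappa>0.15$, this would give $0.136\,\kappa+2s>0.068$, contradicting
Lemma~\ref{Lemma:tails}. So $\kappa\le0.15$ and
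$s\ge0.71\kappa/4.45\ge0.159\,\kappa$.

On the event $\{X\le-1,\ 0<Y\le y\}$ we have $X^*\le y-1$. The density
$\varrho$ is nondecreasing on $[-1,0]$, and its integral over this interval
is $a+s+M_-$. Hence
\[
    a\,\PP{0<Y\le y}\le T+\int_{-1}^{y-1}\varrho(x)\diff x
    \le T+y(a+s+M_-),
\]
which implies \eqref{eq:Y_positive}.
\end{proof}

\begin{lemma}\label{Lemma:mu}
We have
\[
    \mu_+\le\omega_++\frac{p_+}{a}\mu_-+0.191\,\kappa+0.096\,\gamma
    +0.08\,M_++0.781\,\kappa\mu_+ .
\]
\end{lemma}

\begin{proof}
Fix $x\in(0,1)$. As $\varrho\ge a$ on $[-1,0]$,
\begin{equation}\label{eq:window}
    ax\le\PP{-x<X^*\le0}=\EE{H(x,X)},
\end{equation}
where $H(x,x'):=\PP{-x-x'<Y\le-x'}$. We claim that
\[
    H(x,x')\le
    \begin{cases}
        \omega(x),& x'\le-1,\\
        \kappa+\gamma+|x'|,& -1<x'\le0,\\
        \kappa\,x(1+xx')/(x+x'),& 0<x'<1,\\
        \kappa x,& x'\ge1 .
    \end{cases}
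\]
In the first case the event in question implies $Y>1-x$. In the second it
implies $-1<Y\le|x'|$, and \eqref{eq:Y_positive} applies. For $x'>0$,
unimodality gives
\[
    H(x,x')\le\frac{x}{x+x'}\,\PP{-x-x'<Y<0}
    \le\frac{x}{x+x'}\,\kappa\max\{1,x+x'\}.
\]
The maximum is at most $1+xx'$ if $x'<1$ and equals $x+x'$ if $x'\ge1$. This
proves the claim.

Now integrate \eqref{eq:window} over $x\in(0,1)$ with respect to the law of
$X$. By symmetry in $x$ and $x'$, the double integral of $x(1+xx')/(x+x')$
over $(0,1)^2$ equals $(p_+^2+\mu_+^2)/2$. Thus
\[
    a\mu_+\le a\omega_++p_+p_-(\kappa+\gamma)+p_+\mu_-
    +\frac\kappa2\left(p_+^2+\mu_+^2\right)+b\kappa\mu_+ .
\]
Use $p_+p_-+p_+^2/2\le p^2/2$, $p_+p_-\le p^2/4$ and $\mu_+^2\le pM_+$, and
divide by $a$. The lemma follows, since Lemmas~\ref{Lemma:tails}
and~\ref{Lemma:Y} give
\[
    \frac{p^2}{2a}\le0.191,\qquad \frac{p^2}{4a}\le0.096,\qquad
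    \frac{\kappa p}{2a}\le0.08,\qquad \frac ba\le0.781 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:global}]
By unimodality, the density of $Y$ is at most $\kappa$ on $(-\infty,-1)$ and
at most one on $(1,\infty)$. Hence $\omega(x)\ge\omega(0)-\kappa x$ for
$0<x<1$ and $\omega(x)\ge\omega(0)-|x|$ for $-1<x\le0$. Integrating,
\begin{equation}\label{eq:omega}
    \omega_+\ge p_+\omega(0)-\kappa\mu_+,\qquad
    \omega_-+\mu_-\ge p_-\omega(0).
\end{equation}
Insert Lemma~\ref{Lemma:mu} into \eqref{eq:budget}, use $\frac74(a-b)>0.136$,
and apply the first inequality in \eqref{eq:omega} to the remaining term
$\frac34\omega_+$. The result is
\begin{equation}\label{eq:three_groups}
    E_1+E_2+E_3-0.055\,\kappa-0.096\,\gamma\le0.0128,
\end{equation}
where
\begin{align*}
    E_1&:=\tfrac34p_+\omega(0)+\tfrac74\omega_-+(1-p_+/a)\mu_-,\\
    E_2&:=1.67\,M_+-1.531\,\kappa\mu_+,\\
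    E_3&:=\tfrac74(T+M_-)+2s .
\end{align*}

To bound $E_1$, let $\theta:=p_-/p$. As $p/a\le1.037$, we have
$1-p_+/a\ge\theta-0.037$. Furthermore,
\[
    \tfrac74\omega_-+(\theta-0.037)\mu_-
    \ge(\theta-0.037)\,\theta p\,\omega(0)-0.0002 .
\]
For $\theta\ge0.037$ this follows from \eqref{eq:omega}. For $\theta<0.037$ it
holds because $\mu_-\le\theta p$ and $(0.037-\theta)\theta p\le0.0002$. Using
$p>0.345$, we conclude that
\[
    E_1\ge\left(0.75-0.787\,\theta+\theta^2\right)p\,\omega(0)-0.0002
    \ge0.2\,\omega(0)-0.0002 .
\]
Next, minimizing $1.67x^2-1.531\kappa x$ over $x$ and using $\kappa\le0.15$
gives
\[
    E_2\ge-\frac{(1.531\,\kappa)^2}{6.68}\,p\ge-0.02\,\kappa .
\]
Finally, by the definition of $\gamma$ and Lemma~\ref{Lemma:Y},
\[
    E_3\ge\tfrac23a\gamma+\tfrac43s\ge0.236\,\gamma+0.212\,\kappa .
\]
With these three bounds, \eqref{eq:three_groups} yields
\[
    0.2\,\omega(0)+0.137\,\kappa+0.14\,\gamma\le0.013 ,
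\]
and in particular $\omega(0)+\kappa+\gamma\le1/10$. By \eqref{eq:Y_positive},
\[
    \PP{y<Y<1}=1-\omega(0)-\kappa-\PP{0<Y\le y}\ge1-y-\frac1{10}. \qedhere
\]
\end{proof}

\subsection{The largest jumps}

We return to the decomposition \eqref{eq:split} and write
\[
    \eta:=1-m,\qquad w:=\Var Z,\qquad F:=Z+\eta .
\]
Note that $\eta\ge0$, since $m^2\le\EE{J^2}\le1$.

\begin{lemma}\label{Lemma:parameters}
If \eqref{eq:near} holds, then $\eta\le0.1$, $w\le0.19$ and $w(1-u)\le0.1$.
\end{lemma}

\begin{proof}
The probability $\PP{u<Uv<1}$ is zero for $v\le u$. For $v>u$ we have
\[
    \PP{u<Uv<1}=\frac{\min\{v,1\}-u}{v}
    \le\min\left\{1-u,\frac{v-u}{v^2}\right\},
\]
as one checks separately for $v\le1$ and $v>1$. Integrate against $K$. Since
$K((u,\infty))\le\EE{J^2}=1-w$ and $\int(v-u)_+\,\nu(\diff v)=m-u$, the
hypothesis at $y=u$ gives
\[
    0.9-u\le\min\{(1-u)(1-w),\ m-u\}.
\]
So $w(1-u)\le0.1$ and $m\ge0.9$. Finally $w\le1-m^2\le0.19$.
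\end{proof}

Because the jumps of $Z$ are at most $u$, the variable $F$ cannot overshoot
zero by much.

\begin{lemma}\label{Lemma:overshoot}
Suppose that $\eta>0$, and let $q:=\PP{F>0}$ and $h:=\EEc{F}{F>0}$. If
$\max\{u,\eta\}\le c\le1$, then
\[
    (h-\eta)(h-c)_+\le w,\qquad (2-\eta)(2-c)\,\PP{F\ge2}\le wq .
\]
\end{lemma}

\begin{proof}
We have $q>0$ because $\EE{F}=\eta>0$. If $w=0$, then $F=\eta$ and both claims
are trivial. Otherwise Lemma~\ref{Lemma:zero_bias} applies to $Z$, and
$Z^*\le Z+c$ because the Kolmogorov measure of $Z$ is supported in
$(-\infty,c]$. With $\psi(x):=(x-\eta)(x-c)_+$ we get
\[
    \EE{\psi(F)}=\EE{Z(Z+\eta-c)_+}=w\,\PP{Z^*>c-\eta}\le wq .
\]
As $c\ge\eta$, the function $\psi$ is nonnegative, nondecreasing and convex,
and it vanishes on $(-\infty,0]$. Jensen's inequality conditionally on $F>0$
gives the first claim, and Markov's inequality gives the second.
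\end{proof}

To exploit the lower bound $J\ge u$ we need the following case of the theorem
of Hoeffding and Shrikhande \cite{HS}; see also \cite[Section~1]{LMS}. If
$\xi_1,\xi_2$ are i.i.d.~and nonnegative with mean $x\in[2/5,1/2]$, then
\begin{equation}\label{eq:HS}
    \PP{\xi_1+\xi_2\ge1}\le4x^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:local}]
We have to show $p_0+\frac12p_2\ge2\eta$, and may assume $\eta>0$. By
Lemma~\ref{Lemma:parameters} and Lemma~\ref{Lemma:overshoot} with $c=1$, we
have $\PP{F\ge2}\le0.19q/1.9$. Since $Z-m=F-1$, this means
\begin{equation}\label{eq:p0}
    p_0=\PP{0<F<2}\ge0.9\,q .
\end{equation}
The same two lemmas give
\begin{equation}\label{eq:h}
    (h-0.1)(h-c)_+\le w\qquad\text{whenever }\max\{u,0.1\}\le c\le1 .
\end{equation}

Next let $0<u_0\le\min\{u,1/2\}$, and put $\beta:=0.9/(1-u_0)$ and
$r:=\PP{F\le-2u_0}$. The number $\tau:=\eta/(1-u_0)$ is at most $1/5$, and the
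variables $(J_i-u_0)/(2-2u_0)$ are nonnegative with mean $(1-\tau)/2$. So
\eqref{eq:HS} gives
\[
    \PP{J_1+J_2<2}\ge1-(1-\tau)^2\ge1.8\,\tau=2\beta\eta .
\]
If $-2u_0<F\le0$ and $J_1+J_2<2$, then $|F-1+J_1+J_2|<1$. By independence,
$\frac12p_2\ge(1-q-r)\beta\eta$. Moreover,
\[
    qh=\EE{F_+}=\eta+\EE{(-F)_+}\ge\eta+2u_0r .
\]
Together with \eqref{eq:p0}, $\eta\le0.1$ and $\beta\le1.8$, this shows
\begin{equation}\label{eq:combined}
    p_0+\tfrac12p_2\ge\frac{0.9-0.1\beta}{h}\,(\eta+2u_0r)+\beta\eta-0.1\beta r .
\end{equation}
We distinguish three ranges of the cut-off.

\textbf{Case 1:} $u\le0.1$. Lemma~\ref{Lemma:parameters} gives $w\le1/9$, so
\eqref{eq:h} with $c=0.1$ gives $h\le0.1+1/3<0.45$. Since
$qh=\EE{F_+}\ge\eta$, \eqref{eq:p0} yields $p_0\ge0.9\eta/h\ge2\eta$.

\textbf{Case 2:} $0.1<u\le0.5$. As $0.68\cdot0.28>0.19$, \eqref{eq:h} with
$c=0.5$ gives $h<0.78$. Take $u_0=0.1$, so that $\beta=1$. By
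\eqref{eq:combined},
\[
    p_0+\tfrac12p_2\ge(\eta+0.2r)+\eta-0.1r\ge2\eta .
\]

\textbf{Case 3:} $u>0.5$. As $1.1\cdot0.2>0.19$, \eqref{eq:h} with $c=1$ gives
$h<1.2$. Take $u_0=0.5$, so that $\beta=1.8$. By \eqref{eq:combined},
\[
    p_0+\tfrac12p_2\ge0.6(\eta+r)+1.8\eta-0.18r\ge2\eta . \qedhere
\]
\end{proof}

\end{document}
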